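\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bkap}{\boldsymbol{\kappa}}
\newcommand{\Qs}{Q^*_{\bB,\bM}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{exm}{Example}[section]
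\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Sharp mass condition for multi-species PKS]{The sharp mass condition for the multi-species Patlak-Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the masses for which the planar multi-species Patlak-Keller-Segel system is globally well posed. For a symmetric coupling matrix $\bB$, with entries of any sign, all integrable data with mass vector $\bM$ give global solutions if and only if $\langle\bB\mm,\mm\rangle\leq 8\pi|\mm|_1$ whenever $0\leq\mm\leq\bM$. All critical cases are included, and neither entropy nor moments are assumed finite. If the condition fails and distinct species do not repel each other, then \emph{every} solution blows up in finite time, even when its total second moment increases. We also find the exact threshold for non-symmetric matrices with nonnegative off-diagonal entries, and for all systems of two species.
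\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the parabolic-elliptic Patlak-Keller-Segel (PKS) system for a finite set $\II$ of species,
\begin{equation}\label{PKS}
\left\{\begin{aligned}
&\pa_t n_\al+\na\cdot(n_\al\na c_\al)=\Delta n_\al,\qquad \al\in\II,\\
&-\Delta c_\al=\sum_{\beta\in\II}b_{\al\beta}n_\beta,\\
&n_\al(x,0)=n_{\al0}(x),\qquad x\in\rr^2.
\end{aligned}\right.
\end{equation}
The unknown $n_\al$ is the density of species $\al$, and $c_\al$ is the chemical signal that it follows. The second equation means that $\na c_\al=-\frac{x}{2\pi|x|^2}*\sum_\beta b_{\al\beta}n_\beta$. Thus species $\al$ is drawn towards species $\beta$ if $b_{\al\beta}>0$, and is pushed away from it if $b_{\al\beta}<0$.

For one species, with $b_{11}=1$, the mass $M$ decides between global existence and blow-up. Data with finite entropy and second moment give global solutions if $M<8\pi$ \cite{BDP} or $M=8\pi$ \cite{BCM}, and blow up if $M>8\pi$ \cite{JL,BDP}. Wei \cite{Wei} proved the same alternative for all nonnegative $L^1$ data. Our goal is the corresponding statement for \eqref{PKS}.

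We first fix the assumptions and terminology. The data are only required to satisfy
\begin{equation}\label{data}
0\leq n_{\al0}\in L^1(\rr^2),\qquad M_\al:=|n_{\al0}|_1>0,\qquad \al\in\II.
\end{equation}
We write $\bB=\{b_{\al\beta}\}$, $\bB_+=\{(b_{\al\beta})_+\}$, $\bM=\{M_\al\}$ and, following \cite{HT},
\[
Q_{\bB,\bM}[\JJ]:=\frac{\sum_{\al,\beta\in\JJ}b_{\al\beta}M_\al M_\beta}{\sum_{\al\in\JJ}M_\al},\qquad \emptyset\neq\JJ\subset\II.
\]
We call $\bB$ \emph{cross-attractive} if $b_{\al\beta}\geq0$ for all $\al\neq\beta$. This puts no restriction on the diagonal.

\begin{defn}[Solutions]\label{def:sol}
A solution of \eqref{PKS} on $[0,T)$ is a family $\bn=\{n_\al\}$ in $C([0,T);L^1)\cap C((0,T);L^{4/3})$ such that $t^{1/4}|n_\al(t)|_{4/3}\to0$ as $t\to0$ and
\begin{equation}\label{mild}
n_\al(t)=e^{t\Delta}n_{\al0}-\int_0^t\na\cdot e^{(t-\tau)\Delta}(n_\al\na c_\al)(\tau)\,d\tau .
\end{equation}
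\end{defn}
Each datum \eqref{data} has a unique maximal solution, which is smooth for $0<t<T_\star$ (Proposition \ref{pro:local}). It is \emph{global} if $T_\star=\infty$, and it \emph{blows up} otherwise. The physically relevant free energy solutions of \cite{HT} belong to this class, see \cite[Section 5]{HT}.

System \eqref{PKS} goes back to Wolansky \cite{W}. For symmetric $\bB$ and data with finite entropy and second moment, He and Tadmor \cite[Theorem 1.1]{HT} proved global existence when
\begin{equation}\label{HTcond}
Q_{\bB_+,\bM}[\JJ]<Q_{\bB_+,\bM}[\II]<8\pi\qquad\text{for all }\ \emptyset\neq\JJ\subsetneq\II .
\end{equation}
They also proved blow-up when $Q_{\bB,\bM}[\II]>8\pi$. For symmetric matrices with \emph{nonnegative} entries and the same class of data, Karmakar and Wolansky obtained global existence when $Q_{\bB,\bM}[\JJ]<8\pi$ for all $\JJ$ \cite{KW1}. In \cite{KW2} they allowed equality for $\JJ=\II$, provided that the diagonal is positive and that all other inequalities stay strict. Two species with a common signal had been treated earlier in \cite{CEV,EVC}. These existence results rest on the logarithmic Hardy-Littlewood-Sobolev inequality for systems \cite{CSW,SW}. They do not capture the effect of repulsion on the threshold, and they do not cover critical proper subsets $\JJ$. They also leave open the fate of general data when only a proper subset is supercritical, a question raised in \cite[Remarks 3.1 and 7.2]{HT}.

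These questions are settled by testing all \emph{fractions} of the population, in place of subsets of the species. Set
\begin{equation}\label{Qstar}
\Qs:=\sup_{0\leq\mm\leq\bM,\ \mm\neq0}\frac{\langle\bB\mm,\mm\rangle}{|\mm|_1},\qquad
\Lambda(\mm):=8\pi|\mm|_1-\langle\bB\mm,\mm\rangle .
\end{equation}
Inequalities between vectors, strict or not, are always meant to hold in every component.

\begin{thm}[Global existence: sharp mass condition]\label{thm:global}
Let $\bB$ be a real symmetric matrix. The solutions of \eqref{PKS} are global for all data \eqref{data} with mass vector $\bM$ if and only if
\begin{equation}\label{cond}
\Qs\leq8\pi,\qquad\text{that is,}\qquad \Lambda(\mm)\geq0\ \text{ for all }\ 0\leq\mm\leq\bM .
\end{equation}
\end{thm}

If all $b_{\al\al}\geq0$, then for every $q$ the function $q|\mm|_1-\langle\bB\mm,\mm\rangle$ is concave in each variable, so its minimum over the box $0\le\mm\le\bM$ is attained at a vertex. In this case $\Qs=\max_\JJ Q_{\bB,\bM}[\JJ]$, and \eqref{cond} reads
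\begin{equation}\label{condJ}
Q_{\bB,\bM}[\JJ]\leq8\pi\qquad\text{for all }\ \emptyset\neq\JJ\subset\II .
\end{equation}
Note that \eqref{condJ} involves $\bB$ itself rather than $\bB_+$.

\begin{thm}[Blow-up of all solutions]\label{thm:blowup}
Let $\bB$ be symmetric and cross-attractive, and let $\Qs>8\pi$. Then every solution with mass vector $\bM$ blows up. Moreover,
\begin{equation}\label{Tbound}
T_\star\leq\frac{2\pi}{|\Lambda(\mm)|}\sum_\al\int|x|^2n_{\al0}\,dx\qquad\text{whenever }\ 0\leq\mm\leq\bM,\quad\Lambda(\mm)<0 .
\end{equation}
\end{thm}

For symmetric $\bB=\bB_+$ this answers the question in \cite{HT}: blow-up occurs for all data if $Q_{\bB,\bM}[\JJ]>8\pi$ for some $\JJ$, and for no data otherwise. We illustrate the two theorems with three examples.

\begin{exm}[{\bf Two species with a common signal}]
Let $\pa_tn_\al+\chi_\al\na\cdot(n_\al\na c)=\Delta n_\al$ and $-\Delta c=n_1+n_2$, with $\chi_1,\chi_2>0$. The functions $n_\al/\chi_\al$ solve \eqref{PKS} with $b_{\al\beta}=\chi_\al\chi_\beta$. Hence any given solution is global if and only if
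\[
\chi_1M_1\leq8\pi,\qquad\chi_2M_2\leq8\pi,\qquad (M_1+M_2)^2\leq8\pi\Big(\frac{M_1}{\chi_1}+\frac{M_2}{\chi_2}\Big).
\]
The need for the first two conditions was analyzed for radial data in \cite{CEV}.
\end{exm}

\begin{exm}[{\bf Repulsion raises the threshold}]
Take three species of equal mass $\mu$, with zero diagonal and symmetric couplings $b_{12}=b_{23}=1$, $b_{13}=-1$. By \eqref{condJ}, all solutions are global if and only if $\mu\leq8\pi$. Condition \eqref{HTcond} requires $\mu<6\pi$.
\end{exm}

\begin{exm}[{\bf Subsets are not enough}]
Let $\bB=\left[\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right]$ and $M_2\geq2M_1$, so that $Q_{\bB,\bM}[\JJ]\leq0$ for every $\JJ$. For fixed $m_1$, the minimum of $\Lambda$ is attained at $m_2=(m_1-4\pi)_+$. It follows that every solution is global if $M_1\leq(8+4\sqrt3)\pi$, and that every solution blows up otherwise.
\end{exm}

\begin{rmk}
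Theorem \ref{thm:blowup} fails without cross-attraction. If $\bB=\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$ and $M_1=M_2>8\pi$, some solutions blow up by Theorem \ref{thm:global}, while data with $n_{10}=n_{20}$ evolve by the heat equation.
\end{rmk}

The same quantity $\Qs$ governs decay. Part (a) below extends \cite[Theorem 1.5]{HT} to the whole subcritical range, with a constant that does not depend on the shape of the data.

\begin{thm}[Long time behavior]\label{thm:decay}
Let $\bB$ be symmetric, and let $\bn$ be a solution with mass vector $\bM$.

(a) If $\Qs<8\pi$, then $\sum_\al|n_\al(t)|_2^2\leq C(\bB,\bM)/t$ for all $t>0$.

(b) If $\Qs=8\pi$ and $\bB$ is cross-attractive, then $t\sum_\al|n_\al(t)|_2^2\to\infty$ as $t\to\infty$.
\end{thm}

For non-symmetric matrices we express the threshold through steady states. For a matrix $\bA$ and a vector function $\bk(s)$, put
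\[
\LL^{\bA}_\al[\bk]:=4\pi s\,k_\al''+k_\al'\,(\bA\bk)_\al ,\qquad '=\pa_s .
\]
If $\bn$ is radial and $\kappa_\al(s,t):=\int_{\pi|x|^2<s}n_\al\,dx$, then $2\pi x\cdot\na c_\al=-(\bB\bkap)_\al(\pi|x|^2,t)$, and \eqref{PKS} becomes
\begin{equation}\label{radial}
\pa_t\bkap=\LL^{\bB}[\bkap].
\end{equation}

\begin{defn}[Stationary masses]
A radial steady state for $\bA$ is a bounded function $\bU\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\bU(0)=0$, $\bU'\geq0$, $\bU\not\equiv0$ and $\LL^{\bA}[\bU]=0$. Some of its components may vanish identically. We denote by $\Sigma(\bA)$ the set of the masses $\bU(\infty)$ of these states.
\end{defn}

Let $\bB^\sharp$ be obtained from $\bB$ by replacing its negative \emph{off-diagonal} entries with zero.

\begin{thm}[Non-symmetric interactions]\label{thm:nonsym}
Let $\bB$ be any real matrix.

(a) If no $\mm\in\Sigma(\bB^\sharp)$ satisfies $\mm<\bM$, then every solution with mass vector $\bM$ is global.

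(b) If $\bB$ is cross-attractive, so that $\bB^\sharp=\bB$, and some $\mm\in\Sigma(\bB)$ satisfies $\mm<\bM$, then every radial solution with mass vector $\bM$ blows up.
\end{thm}

\begin{cor}[Two species]\label{cor:two}
Let $\bB$ be any real $2\times2$ matrix.

(a) If $b_{12},b_{21}>0$, then any given solution is global if and only if
\[
b_{21}m_1\big(8\pi-(\bB\mm)_1\big)+b_{12}m_2\big(8\pi-(\bB\mm)_2\big)\geq0\qquad\text{for all }\ 0\leq\mm\leq\bM .
\]

(b) Otherwise, all solutions with mass vector $\bM$ are global if and only if $b_{11}M_1\leq8\pi$ and $b_{22}M_2\leq8\pi$.
\end{cor}

The proofs make no use of the free energy. They combine two known tools. The first is the localized second moment, developed by Nagai \cite{N} and by Senba and Suzuki \cite{SS,S}, and applied to the collapse of two species in \cite{ESS}. The second is the differential inequality for decreasing rearrangements of D\'iaz, Nagai and Rakotoson \cite{DN,DNR}. Recently Wang, Wei and Zhang \cite{WWZ} used the latter for one species of critical mass. They show that a set of bounded area misses a definite part of the mass, and then compare with a steady state. We use a mass deficit of the same kind to reach the critical cases, and Theorem \ref{thm:nonsym}(a) extends their scheme to systems.

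The main new device is the functional in Proposition \ref{pro:virial}. From the total second moment we subtract the second moment of the \emph{rearranged} mass in excess of $\mm$. The difference is nonnegative, and its derivative is at most $\Lambda(\mm)/2\pi$, with no symmetry assumption on the data.

Section 2 collects the two tools. Section 3 proves that \eqref{cond} is sufficient. Section 4 proves that it is necessary, and then proves Theorem \ref{thm:blowup}. Long time behavior is treated in Section 5, and non-symmetric matrices in Section 6.

\subsection{Notations}
Both $\ell^p$ and $L^p$ norms are written $|\cdot|_p$. The disc of center $x$ and radius $R$ is $D_R(x)$, with $D_R=D_R(0)$ and $D_\infty=\rr^2$. We set
\[
\rho:=\sum_\al n_\al,\qquad Y(t):=\sum_\al|n_\al(t)|_2^2 .
\]
In Sections 2--5, the positive constants $C,c$ depend only on $\bB$, $\bM$ and fixed cut-off functions.

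\section{Preliminaries}
\subsection{Local existence}
The local theory is standard and does not depend on the number of species or on the structure of $\bB$. See \cite{BM,Wei} for one species and \cite[Section 5]{HT} for the bilinear estimate for systems. We recall the argument.

\begin{pro}\label{pro:local}
For any real $\bB$ and data \eqref{data} there is a unique maximal solution, defined on an interval $[0,T_\star)$. It satisfies $n_\al\in C^1((0,T_\star);W^{j,1}\cap W^{j,\infty})$ for all $j$, $n_\al>0$ for $t>0$, and $|n_\al(t)|_1=M_\al$. Radial data give radial solutions. If $T_\star<\infty$, then $Y(t)\to\infty$ as $t\to T_\star$.
\end{pro}
\begin{proof}
The Hardy-Littlewood-Sobolev inequality gives $|n_\al\na c_\al|_1\leq C|\bn|_{4/3}^2$, and the heat kernel satisfies $|\na e^{t\Delta}f|_{4/3}\leq Ct^{-3/4}|f|_1$. So the bilinear term in \eqref{mild} is bounded in the norm $\sup_{t<T}t^{1/4}|\bn(t)|_{4/3}$, uniformly in $T$. The contraction principle applies once $e^{t\Delta}\bn_0$ is small in this norm. By density, this holds for every $\bn_0\in L^1$ when $T$ is small. The same estimate gives uniqueness and continuous dependence, and uniqueness preserves radial symmetry. Regularity follows by bootstrapping in \eqref{mild}, and conservation of mass by integrating \eqref{mild}. Positivity follows from approximation by smooth data and the strong maximum principle. Finally, $|\bn(t)|_{4/3}\leq CY(t)^{1/4}$, so restarting at time $t$ gives $T_\star-t\geq c/Y(t)$.
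\end{proof}

\subsection{Truncated second moments}
Fix smooth functions $\Phi_0,\Phi_1:[0,\infty)\to[0,\infty)$ with $\Phi_i(s)=s$ on $[0,1]$. We take $\Phi_0=0$ on $[4,\infty)$, and we take $\Phi_1$ concave, nondecreasing and constant on $[4,\infty)$. Define
\[
V_{i,R}(t):=\int R^2\Phi_i\Big(\frac{|x|^2}{R^2}\Big)\rho(x,t)\,dx,\qquad \mm_R(t):=\int_{D_R}\bn(x,t)\,dx .
\]

\begin{lem}\label{lem:moment}
Let $\bB$ be symmetric, $R>0$ and $4\leq L\leq\infty$. For all $t,t'\in[0,T_\star)$,
\begin{align}
\int_{D_R}\rho(t)&\geq\int_{D_{R/2}}\rho(t')-C\frac{|t-t'|}{R^2},\label{disc}\\
\int_{D_{LR}\setminus D_R}\rho(t)&\leq\int_{D_{2LR}\setminus D_{R/2}}\rho(t')+C\frac{|t-t'|}{R^2}.\label{annulus}
\end{align}
Moreover, for $0<t<T_\star$ and $i=0,1$,
\begin{equation}\label{virial}
\Big|\frac{d}{dt}V_{i,R}-\frac{\Lambda(\mm_R(t))}{2\pi}\Big|\leq C\Big(\int_{D_{LR}\setminus D_R}\rho(t)+\frac1L\Big).
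\end{equation}
\end{lem}
\begin{proof}
Let $\varphi$ be smooth and constant outside a compact set. By the symmetry of $\bB$,
\begin{equation}\label{sym}
\frac{d}{dt}\int\varphi\rho=\int\rho\,\Delta\varphi-\sum_{\al,\beta}\frac{b_{\al\beta}}{4\pi}\iint G_\varphi(x,y)n_\al(x)n_\beta(y)\,dxdy,
\end{equation}
where $G_\varphi(x,y)=(\na\varphi(x)-\na\varphi(y))\cdot(x-y)/|x-y|^2$. The right-hand side is bounded by $C|\na^2\varphi|_\infty$. Let $\chi_R=\chi(\cdot/R)$, where $0\leq\chi\leq1$ is smooth, equals $1$ on $D_{1/2}$ and vanishes outside $D_1$. The choice $\varphi=\chi_R$ gives \eqref{disc}. The choice $\varphi=\chi_{2LR}-\chi_R$, with $\chi_\infty=1$, gives \eqref{annulus}.

Now take $\varphi=R^2\Phi_i(|x|^2/R^2)$, for which $|\na^2\varphi|\leq C$. We have $\Delta\varphi=4$ on $D_R$ and $G_\varphi=2$ on $D_R\times D_R$, so these regions contribute exactly $\Lambda(\mm_R)/2\pi$ to \eqref{sym}. The terms with a variable in $D_{LR}\setminus D_R$ are bounded by $C$ times the mass of that annulus. Outside $D_{LR}$ we have $\na\varphi=0$. Thus $|G_\varphi|\leq2/(L-1)$ when one variable is in $D_R$ and the other is outside $D_{LR}$, and all remaining terms vanish.
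\end{proof}

\subsection{Concentration functions}
Let $n_\al^*(\cdot,t)$ be the decreasing rearrangement of $n_\al(\cdot,t)$ on $(0,\infty)$, and set
\[
k_\al(s,t):=\int_0^sn_\al^*(s',t)\,ds'=\max_{|E|=s}\int_En_\al(x,t)\,dx .
\]
For $t>0$ this function is concave and strictly increasing in $s$, with $k_\al'(0,t)=|n_\al(t)|_\infty$ and $k_\al<M_\al=k_\al(\infty,t)$. Since $|k_\al(s,t)-k_\al(s,t')|\leq|n_\al(t)-n_\al(t')|_1$, it is locally Lipschitz on $[0,\infty)\times(0,T_\star)$ and continuous up to $t=0$. Schwarz symmetrization does not increase Lipschitz constants, so $k_\al'=n^*_\al$ is locally Lipschitz in $s>0$.

The next lemma is the version for systems of the inequality in \cite{DN,DNR}.

\begin{lem}\label{lem:rearr}
For any real $\bB$ we have $\pa_t\bk\leq\LL^{\bB^\sharp}[\bk]$ almost everywhere in $(0,\infty)\times(0,T_\star)$.
\end{lem}
\begin{proof}
Fix $\al$ and a point $(s,t)$ where $\pa_tk_\al$ exists. Put $z=n_\al^*(s,t)>0$, and choose a set $E$ of area $s$ with $\{n_\al(t)>z\}\subset E\subset\{n_\al(t)\geq z\}$. The function $t'\mapsto k_\al(s,t')-\int_En_\al(t')$ is nonnegative and vanishes at $t$. Hence $\pa_tk_\al=\int_E\pa_tn_\al$.

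Both $\na n_\al$ and $\Delta n_\al$ vanish almost everywhere on $\{n_\al=z\}$. Also, the divergence of the compactly supported Lipschitz field $(n_\al-z)_+\na c_\al$ has integral zero. Therefore
\[
\pa_tk_\al=\int_{n_\al>z}\Delta n_\al+z\sum_\beta b_{\al\beta}\int_En_\beta\leq\int_{n_\al>z}\Delta n_\al+k_\al'\,(\bB^\sharp\bk)_\al ,
\]
where we used $\int_En_\al=k_\al$ and $0\leq\int_En_\beta\leq k_\beta$. It remains to show that, for fixed $t$ and almost every $s$,
\begin{equation}\label{iso}
\int_{n_\al>z}\Delta n_\al\leq4\pi s\,k_\al''(s,t).
\end{equation}

Suppose that $z$ is a regular value of $n_\al(t)$. The distribution function $\mu(\zeta)=|\{n_\al>\zeta\}|$ is then $C^1$ near $z$, with $-\mu'(z)=\int_{n_\al=z}|\na n_\al|^{-1}>0$, and $n_\al^*$ is its local inverse. The isoperimetric and Cauchy-Schwarz inequalities give
\[
4\pi s\leq\mathcal H^1(\{n_\al=z\})^2\leq-\mu'(z)\int_{n_\al=z}|\na n_\al|=\mu'(z)\int_{n_\al>z}\Delta n_\al .
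\]
Since $k_\al''=1/\mu'(z)<0$, this is \eqref{iso}.

By Sard's theorem the critical values form a null set. The derivative $k_\al''$ of the locally Lipschitz function $n_\al^*$ vanishes almost everywhere on the preimage of this set. At such points \eqref{iso} says that $\int_{n_\al>z}\Delta n_\al\leq0$, which follows by approximating $z$ from above by regular values.
\end{proof}

As a consequence, no species can collapse entirely in finite time.

\begin{lem}\label{lem:deficit}
Let $\bB$ be any real matrix and $v:=\max_\al(\bB_+\bM)_\al$. Then
\begin{equation}\label{transport}
k_\al(s,t)\leq k_\al\big(s+v(t-t_0),t_0\big),\qquad s\geq0,\quad 0\leq t_0\leq t<T_\star .
\end{equation}
In particular, if $T_\star<\infty$, there is $\theta\in(0,1)$ such that
\begin{equation}\label{deficit}
\bk(1,t)\leq\theta\bM\qquad\text{for all }\ T_\star/2\leq t<T_\star .
\end{equation}
\end{lem}
\begin{proof}
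Since $k_\al''\leq0\leq k_\al'$, Lemma \ref{lem:rearr} gives $\pa_tk_\al\leq vk_\al'$ almost everywhere. So $k_\al$ is nonincreasing in time along almost every line $s+vt=\text{const}$, and by continuity along all of them. This is \eqref{transport}. For \eqref{deficit}, take $t_0=T_\star/2$ and note that $\bk(1+vT_\star,t_0)<\bM$.
\end{proof}

\section{Global existence for subcritical and critical data}
\subsection{A priori estimate on the local mass}
We first show that small discs carry little mass, provided that $\Lambda$ is strictly positive on the mass vectors that occur locally.

\begin{pro}\label{pro:small}
Let $\bB$ be symmetric, $\lambda\in(0,8\pi]$ and $\ep>0$. There is $\sigma=\sigma(\lambda,\ep,\bB,\bM)>0$ with the following property. Suppose that $0<R_0^2\leq t_1<T_\star$ and that
\begin{equation}\label{coercive}
\Lambda\Big(\int_D\bn(t)\Big)\geq\lambda\int_D\rho(t)
\end{equation}
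for all discs $D$ of radius at most $R_0$ and all $t\in[t_1-R_0^2,t_1]$. Then $\int_{D_{\sigma R_0}(x)}\rho(t_1)\leq\ep$ for every $x\in\rr^2$.
\end{pro}
\begin{proof}
We will choose $\delta\in(0,1)$ and an integer $L\geq4$ below. Put $\sigma=L^{-1}(2L^2)^{-L}$, and suppose that the conclusion fails. After a translation, it fails at $x=0$.

The annuli $D_{2LR_j}\setminus D_{R_j/L}$, with $R_j=R_0(2L^2)^{-j}$ and $j=1,\dots,L$, are disjoint, and $R_j/L\geq\sigma R_0$. So one of the radii $R=R_j$ satisfies
\[
\int_{D_{2LR}\setminus D_{R/L}}\rho(t_1)\leq\frac{|\bM|_1}{L},\qquad\int_{D_{R/L}}\rho(t_1)>\ep .
\]
The weight in $V_{0,R}$ is at most $R^2/L^2$ on $D_{R/L}$, at most $CR^2$ everywhere, and zero outside $D_{2R}$. Hence $V_{0,R}(t_1)\leq CR^2/L$.

For $t\in[t_1-\delta R^2,t_1]$, the estimates \eqref{disc} and \eqref{annulus} give
\[
|\mm_R(t)|_1\geq\ep-C\delta,\qquad\int_{D_{LR}\setminus D_R}\rho(t)\leq C\Big(\delta+\frac1L\Big).
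\]
By \eqref{virial} and \eqref{coercive}, $\frac{d}{dt}V_{0,R}\geq\frac{\lambda\ep}{2\pi}-C(\delta+1/L)$ on this interval. Integrating and using $V_{0,R}\geq0$, we obtain
\[
\frac{\lambda\ep}{2\pi}\leq C\Big(\delta+\frac1L+\frac1{\delta L}\Big).
\]
This is false if we choose first $\delta$ small and then $L$ large, depending only on $\lambda,\ep,\bB,\bM$.
\end{proof}

\subsection{Extension of the solution}
Small local mass controls the $L^2$ norm by a classical energy estimate.

\begin{lem}\label{lem:L2}
There is $\ep_0=\ep_0(\bB)>0$ such that, if $\sup_x\int_{D_r(x)}\rho(t)\leq\ep_0$ for some $r>0$ and $t\in(0,T_\star)$, then at that time
\begin{equation}\label{Yode}
\frac{dY}{dt}\leq-cY^2+\frac{Y}{r^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $P$ be a square of side $r$ and $f\geq0$. The embedding $W^{1,1}(P)\subset L^2(P)$ applied to $f^{3/2}$, followed by the Cauchy-Schwarz inequality, gives
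\[
\int_Pf^3\leq C\int_Pf\int_P\big(|\na f|^2+r^{-2}f^2\big)
\]
with an absolute constant. Each such square lies in a disc of radius $r$. We sum over a tiling of the plane and write $Z=\sum_\al|\na n_\al|_2^2$. Then
\[
\frac{dY}{dt}=-2Z+\sum_{\al,\beta}b_{\al\beta}\int n_\al^2n_\beta\leq-2Z+C(\bB)\ep_0\big(Z+r^{-2}Y\big).
\]
Choose $\ep_0$ with $C(\bB)\ep_0\leq1$. Nash's inequality gives $Z\geq cY^2$, and \eqref{Yode} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}, sufficiency]
Assume \eqref{cond}, and suppose that $T_\star<\infty$. Let $\theta<1$ be given by \eqref{deficit}. If $0\leq\mm\leq\theta\bM$, then \eqref{cond} applies to $\mm/\theta$ and yields $\langle\bB\mm,\mm\rangle\leq8\pi\theta|\mm|_1$. In other words,
\[
\Lambda(\mm)\geq\lambda|\mm|_1,\qquad\lambda:=8\pi(1-\theta)>0 .
\]
Take $R_0^2=\min\{1/\pi,T_\star/4\}$. By \eqref{deficit}, the hypothesis \eqref{coercive} holds for every $t_1\in[3T_\star/4,T_\star)$. Proposition \ref{pro:small} with $\ep=\ep_0$ and Lemma \ref{lem:L2} then give $\frac{dY}{dt}\leq(\sigma R_0)^{-2}Y$ on this interval. So $Y$ stays bounded as $t\to T_\star$, which contradicts Proposition \ref{pro:local}.
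\end{proof}

\section{Blow-up for supercritical data}
\subsection{Concentrated data}
To show that \eqref{cond} is necessary, we concentrate a supercritical fraction of the population and spread out the rest.

\begin{proof}[Proof of Theorem \ref{thm:global}, necessity]
Let $0\leq\mm\leq\bM$ satisfy $\Lambda(\mm)<0$. Fix a probability density $g\in C_c^\infty(D_1)$. For $0<\delta\leq1/4$ and $\eta=\delta^2$, consider
\[
n_{\al0}(x)=m_\al\,\eta^{-2}g(x/\eta)+(M_\al-m_\al)\,\eta^2g(\eta x).
\]
Suppose that $T_\star>\delta$, and let $t\leq\delta$. We use Lemma \ref{lem:moment} with $R=1$ and $L=1/\delta$. By \eqref{transport}, each species satisfies
\[
\int_{D_1}n_\al(t)\leq k_\al(\pi+v,0)\leq m_\al+C\eta^2 .
\]
By \eqref{disc}, the sum of these masses is at least $|\mm|_1-C\delta$. Together, these bounds give $\big|\int_{D_1}\bn(t)-\mm\big|_1\leq C\delta$. By \eqref{annulus}, the mass in $D_L\setminus D_1$ is at most $C\eta^2L^2+C\delta\leq C\delta$. Since $V_{0,1}(0)\leq C\eta^2$, integrating \eqref{virial} yields
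\[
0\leq V_{0,1}(\delta)\leq C\delta^4+\delta\Big(\frac{\Lambda(\mm)}{2\pi}+C\delta\Big).
\]
This is impossible for small $\delta$. For such $\delta$ we therefore have $T_\star\leq\delta$.
\end{proof}

\subsection{Arbitrary data}
The next estimate serves as a second moment inequality for the fraction $\mm$ alone.

\begin{pro}\label{pro:virial}
Let $\bB$ be symmetric and cross-attractive, and let $0\leq\mm\leq\bM$. For all $R>0$ and $0\le t<T_\star$,
\begin{equation}\label{key}
\sum_\al\int_0^{\pi R^2}\big(m_\al-k_\al(s,t)\big)_+ds\leq\pi V_{1,R}(0)+\frac{\Lambda(\mm)}{2}\,t+Ct\Big(\int_{|x|\geq R/2}\rho(0)+\frac{t}{R^2}\Big).
\end{equation}
\end{pro}
\begin{proof}
Set $e(t)=\int_{|x|\geq R}\rho(t)$ and $\omega(s)=\Phi_1'(s/\pi R^2)$. The weight $\omega$ is nonnegative, equals $1$ on $[0,\pi R^2]$ and vanishes for $s\geq4\pi R^2$. Also $\omega+|(s\omega)'|\leq C$. Define
\[
\hat k_\al:=\max\{k_\al,m_\al\},\qquad H(t):=\sum_\al\int_0^\infty\omega(s)\big(M_\al-\hat k_\al(s,t)\big)\,ds\geq0 .
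\]
We estimate $\pi V_{1,R}-H$ in three steps.

\medskip\noindent
\textbf{Step 1: a lower bound.} We have $\pi R^2\Phi_1(|x|^2/R^2)=\int_0^{\pi|x|^2}\omega\,ds$, and a disc of area $s$ contains at most the mass $k_\al(s,t)$ of species $\al$. Thus
\[
\pi V_{1,R}=\sum_\al\int_0^\infty\omega(s)\int_{\pi|x|^2>s}n_\al\,dx\,ds\geq\sum_\al\int_0^\infty\omega\,(M_\al-k_\al)\,ds .
\]
Since $\hat k_\al-k_\al=(m_\al-k_\al)_+$, it follows that
\begin{equation}\label{lower}
\pi V_{1,R}-H\geq\sum_\al\int_0^{\pi R^2}(m_\al-k_\al)_+\,ds .
\end{equation}

\medskip\noindent
\textbf{Step 2: the growth of $H$.} The function $H$ is continuous on $[0,T_\star)$ and locally Lipschitz for $t>0$. Define $s_\al=s_\al(t)\in[0,\infty]$ by $k_\al(s_\al,t)=m_\al$, so that $\hat k_\al'=k_\al'\mathbf 1_{s>s_\al}$. As $\bB^\sharp=\bB$, Lemma \ref{lem:rearr} gives, for almost every $t$,
\[
\frac{dH}{dt}=-\sum_\al\int_{s_\al}^\infty\omega\,\pa_tk_\al\,ds\geq-4\pi\sum_\al\int_{s_\al}^\infty s\omega\,k_\al''\,ds-\sum_{\al,\beta}b_{\al\beta}\int_0^\infty\omega\,\hat k_\al'k_\beta\,ds .
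\]
We integrate by parts in the first sum. The boundary terms $4\pi s_\al\omega(s_\al)k_\al'(s_\al,t)$, which appear when $s_\al<\infty$, are nonnegative and can be dropped. In the second sum we use
\[
b_{\al\beta}\,\hat k_\al'k_\beta\leq b_{\al\beta}\,\hat k_\al'\hat k_\beta .
\]
For $\al\neq\beta$ this holds because $b_{\al\beta}\geq0$. For $\al=\beta$ it is an equality, because $k_\al=\hat k_\al$ wherever $\hat k_\al'\neq0$. We arrive at
\[
\frac{dH}{dt}\geq4\pi\sum_\al\int_0^\infty(s\omega)'\,\hat k_\al'\,ds-\sum_{\al,\beta}b_{\al\beta}\int_0^\infty\omega\,\hat k_\al'\hat k_\beta\,ds .
\]
Replacing $(s\omega)'$ and $\omega$ by $1$ changes the right-hand side by at most
\[
C\sum_\al\int_{\pi R^2}^\infty k_\al'\,ds=C\sum_\al\big(M_\al-k_\al(\pi R^2,t)\big)\leq Ce(t).
\]
After this replacement, the symmetry of $\bB$ makes the total integrand equal to $\frac12\pa_s\Lambda(\hat\bk)$. Since $\hat\bk(0,t)=\mm$ and $\hat\bk(\infty,t)=\bM$, we conclude that
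\begin{equation}\label{Hgrowth}
\frac{dH}{dt}\geq\frac{\Lambda(\bM)-\Lambda(\mm)}{2}-Ce(t).
\end{equation}

\medskip\noindent
\textbf{Step 3: conclusion.} We have $|\bM-\mm_R(t)|_1=e(t)$. So \eqref{virial} with $L=\infty$ gives $\pi\frac{d}{dt}V_{1,R}\leq\frac12\Lambda(\bM)+Ce(t)$. When \eqref{Hgrowth} is subtracted, the term $\Lambda(\bM)$ cancels:
\[
\frac{d}{dt}\big(\pi V_{1,R}-H\big)\leq\frac{\Lambda(\mm)}2+Ce(t).
\]
We bound $e(t)$ by \eqref{annulus} with $L=\infty$ and $t'=0$, and integrate in time. Then \eqref{lower} and $H(0)\geq0$ give \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Suppose that $T_\star=\infty$. Since $\Phi_1$ is bounded and $\Phi_1(0)=0$, dominated convergence gives $V_{1,R}(0)=o(R^2)$ as $R\to\infty$. Fix $\delta>0$, take $R^2=t/\delta$ in \eqref{key}, and divide by $t$. For every $0\leq\mm\leq\bM$ we obtain
\begin{equation}\label{limit}
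0\leq\limsup_{t\to\infty}\frac1t\sum_\al\int_0^{\pi t/\delta}\big(m_\al-k_\al(s,t)\big)_+ds\leq\frac{\Lambda(\mm)}2+C\delta .
\end{equation}
Letting $\delta\to0$ yields \eqref{cond}, contrary to the assumption $\Qs>8\pi$.

To prove \eqref{Tbound}, fix $t<T_\star$ and let $R\to\infty$ in \eqref{key}. As $\Phi_1(s)\leq s$, this gives $0\leq\pi\int|x|^2\rho(0)\,dx+\frac12\Lambda(\mm)t$.
\end{proof}

\section{Long time behavior of the solutions}
Both parts of Theorem \ref{thm:decay} follow from the estimates above, applied at the length scale $\sqrt t$.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In both cases the solution is global by Theorem \ref{thm:global}.

(a) Letting $\mm\to0$ in \eqref{Qstar} shows that $\Qs\geq0$. Inequality \eqref{coercive} holds for all discs and all times with $\lambda=8\pi-\Qs\in(0,8\pi]$. Apply Proposition \ref{pro:small} with $\ep=\ep_0$ and $R_0^2=t_1=t$. Then Lemma \ref{lem:L2} gives $\frac{dY}{dt}\leq-cY^2+pY/t$, where $p=\sigma^{-2}$ depends only on $\bB$ and $\bM$. Equivalently, $\frac{d}{dt}(t^p/Y)\geq ct^p$. Hence $Y(t)\leq(p+1)/(ct)$.

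(b) The supremum in \eqref{Qstar} is positive, so it is attained. Thus $\Lambda(\mm)=0$ for some $0\leq\mm\leq\bM$ having a component $m_\al>0$. Suppose that $tY(t)\leq K$ along a sequence $t\to\infty$. At these times $k_\al(s,t)\leq\sqrt{sK/t}$ by the Cauchy-Schwarz inequality. For $\delta\leq\pi K/m_\al^2$ it follows that
\[
\frac1t\int_0^{\pi t/\delta}(m_\al-k_\al)_+\,ds\geq\frac1t\int_0^{m_\al^2t/K}\big(m_\al-\sqrt{sK/t}\,\big)\,ds=\frac{m_\al^3}{3K}.
\]
For small $\delta$ this contradicts \eqref{limit}.
\end{proof}

\section{Multi-species PKS with non-symmetric coupling}
\subsection{Symmetrizable case}\label{sec:symmetrizable}
Suppose that $\eta_\al b_{\al\beta}=\eta_\beta b_{\beta\al}$ for some weights $\eta_\al>0$. As in \cite{HT}, the functions $\eta_\al n_\al$ then solve \eqref{PKS} with the symmetric matrix $\{b_{\al\beta}/\eta_\beta\}$. Theorems \ref{thm:global}--\ref{thm:decay} apply to them, and \eqref{cond} becomes
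\begin{equation}\label{condeta}
\sum_\al\eta_\al m_\al\big(8\pi-(\bB\mm)_\al\big)\geq0\qquad\text{for all }\ 0\leq\mm\leq\bM .
\end{equation}

\subsection{Cross-attractive case}
Without symmetry we lose \eqref{sym}. We replace it with a comparison principle, whose scalar form is in \cite{DN}.

\begin{lem}\label{lem:comp}
Let $\bA$ be cross-attractive. Let $\underline\bk,\overline\bk$ be Lipschitz on $[0,S]\times[t_0,t_1]$, with $s$-derivatives that are locally Lipschitz in $s\in(0,S]$. Assume that $\underline\bk'\geq0$, that $\overline\bk(0,t)=0$, and that
\[
\pa_t\underline\bk\leq\LL^{\bA}[\underline\bk],\qquad\pa_t\overline\bk\geq\LL^{\bA}[\overline\bk]\qquad\text{almost everywhere}.
\]
If $\underline\bk\leq\overline\bk$ at $s=0$, at $s=S$ and at $t=t_0$, then $\underline\bk\leq\overline\bk$ everywhere.
\end{lem}
\begin{proof}
Let $\mathbf w=\underline\bk-\overline\bk$ and $u_\al=(w_\al)_+$. Then
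\[
\pa_tw_\al\leq4\pi s\,w_\al''+w_\al'\,(\bA\overline\bk)_\al+\underline k_\al'\,(\bA\mathbf w)_\al .
\]
With constants depending on $\bA$, $S$ and the Lipschitz bounds, we have $u_\al\leq Cs$ and $|\bA\overline\bk|\leq Cs\leq C\sqrt s$. Cross-attraction gives $u_\al(\bA\mathbf w)_\al\leq C\sum_\beta u_\beta^2$. Multiply by $u_\al/s$ and integrate. The boundary terms $w_\al'u_\al$ vanish, so
\[
\frac12\frac{d}{dt}\sum_\al\int_0^S\frac{u_\al^2}{s}\,ds\leq\sum_\al\int_0^S\Big(-4\pi|u_\al'|^2+C|u_\al'|\frac{u_\al}{\sqrt s}+C\frac{u_\al^2}{s}\Big)ds\leq C\sum_\al\int_0^S\frac{u_\al^2}{s}\,ds .
\]
Gr\"onwall's inequality gives $u_\al\equiv0$.
\end{proof}

Our barriers from above are steady states on a disc.

\begin{lem}\label{lem:barrier}
Let $\bA$ be a real matrix such that no $\mm\in\Sigma(\bA)$ satisfies $\mm<\bM$. For every $0<\widetilde\bM<\bM$ there is $\bU\in C^2([0,1])$ with
\[
\LL^{\bA}[\bU]=0,\qquad\bU(0)=0,\qquad\bU(1)=\widetilde\bM,\qquad\bU'>0\ \text{ on }[0,1].
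\]
\end{lem}
\begin{proof}
For $\mathbf f\in C([0,1];\rr^{\II})$ define
\[
\mathbf F(s)=\int_0^s\mathbf f,\qquad\psi_\al(s)=\int_0^s\frac{(\bA\mathbf F)_\al(\tau)}{4\pi\tau}\,d\tau,\qquad(\mathcal T\mathbf f)_\al=\frac{\widetilde M_\al\,e^{-\psi_\al}}{\int_0^1e^{-\psi_\al}} .
\]
The map $\mathcal T$ is continuous and sends bounded sets to bounded subsets of $C^1$, so it is compact. A fixed point gives the desired $\bU=\mathbf F$. By Schaefer's theorem, it suffices to bound the solutions of $\mathbf f=\vartheta\,\mathcal T\mathbf f$ uniformly in $\vartheta\in(0,1]$.

Such a solution satisfies $\mathbf f>0$, $\mathbf F\leq\widetilde\bM$ and $\LL^{\bA}[\mathbf F]=0$. Let $N=f_\al(s_0)$ be the largest value taken by any component of $\mathbf f$. For every $\beta$ the equation gives
\[
|(\log f_\beta)'|\leq C\min\{N,1/s\},\qquad C=C(\bA,\bM).
\]
The bound $C/s$ implies $f_\al\geq cN$ on $[s_0/2,s_0]$. As $F_\al\leq M_\al$, it follows that $Ns_0\leq C$. The bound $CN$ then implies $f_\al(0)\geq cN$.

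The rescaled function $\mathbf F(s/N)$ solves the same equation on $[0,N]$. It is bounded in $C^2$ independently of $N$, and one of its components has slope at least $c$ at the origin. If $N$ were unbounded, a subsequence would converge in $C^1_{\rm loc}([0,\infty))$ to a radial steady state of mass $\mm\leq\widetilde\bM<\bM$. This is excluded by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}(a)]
Suppose that $T_\star<\infty$. Put $t_0=T_\star/2$ and take $\theta$ from \eqref{deficit}. Let $\bU$ be given by Lemma \ref{lem:barrier} with $\bA=\bB^\sharp$ and $\widetilde\bM=\theta\bM$. Choose $S\in(0,1]$ so small that $\min_{[0,1]}U_\al'\geq S|n_\al(t_0)|_\infty$ for all $\al$.

The function $\overline\bk(s)=\bU(s/S)$ solves $\LL^{\bB^\sharp}[\overline\bk]=0$. It lies above $\bk(\cdot,t_0)$ on $[0,S]$, and $\bk(S,t)\leq\theta\bM=\overline\bk(S)$ for $t\geq t_0$. Lemmas \ref{lem:rearr} and \ref{lem:comp} give $\bk\leq\overline\bk$ on $[0,S]\times[t_0,T_\star)$. Comparing slopes at $s=0$, we find $|n_\al(t)|_\infty\leq U_\al'(0)/S$. So $Y$ is bounded, which contradicts Proposition \ref{pro:local}.
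\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}(b)]
We follow the subsolution method of J\"ager and Luckhaus \cite{JL}, starting from a steady state $\bU$ of mass $\mm<\bM$.

\medskip\noindent
\textbf{Step 1: a strict stationary subsolution.} If $m_\al>0$, then $U_\al'>0$ on $(0,\infty)$ and $(\log U_\al')'=-(\bB\bU)_\al/(4\pi s)$. Since $U_\al'$ is integrable,
\begin{equation}\label{4pi}
(\bB\mm)_\al\geq4\pi\qquad\text{whenever }m_\al>0 .
\end{equation}
Choose $\gamma>0$ such that $p=1+3\gamma$ satisfies $p\,\mm<\bM$. Define $\bW\in C^1([0,\infty))$ by
\[
\bW(s)=p\,\bU(s^p)\quad\text{for }s\leq s_1,\qquad\bW'(s)=\bW'(s_1)\,(s_1/s)^{1+\gamma}\quad\text{for }s\geq s_1 .
\]
Direct computation gives
\[
\LL^{\bB}_\al[\bW]=\begin{cases}4\pi(p-1)\,W_\al',&s<s_1,\\ \big((\bB\bW)_\al-4\pi(1+\gamma)\big)W_\al',&s>s_1.\end{cases}
\]
The increment of $\bW$ over $[s_1,\infty)$ is $s_1\bW'(s_1)/\gamma$. It tends to zero along some sequence $s_1\to\infty$, because the derivative of $\bU(s^p)$ is integrable. So we can make $\bW$ uniformly as close to $p\,\mm$ on $[s_1,\infty)$ as we wish. By \eqref{4pi} we may fix $s_1$ such that $\bW(\infty)<\bM$, and such that $(\bB\bW)_\al\geq4\pi(1+2\gamma)$ on $[s_1,\infty)$ whenever $m_\al>0$. The other components of $\bW$ vanish. Hence, for some $C_0$ and all $\al$,
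\begin{equation}\label{Wprop}
\LL^{\bB}_\al[\bW]\geq4\pi\gamma\,W_\al'\quad(s\neq s_1),\qquad0\leq sW_\al'(s)\leq C_0s^{-\gamma}\quad(s>0).
\end{equation}

\medskip\noindent
\textbf{Step 2: a collapsing subsolution.} Fix $h_0>0$ with $h_0\sum_{\al,\beta}|b_{\al\beta}|\leq\pi\gamma$ and $2h_0<\max_\al W_\al(\infty)$. For $\ep,T>0$ and $0\leq t<T$, set
\[
\ell(t)=\ep T\Big(1-\frac tT\Big)^2,\qquad h(t)=h_0+C_1\int_0^t\frac{|\dot\ell|^{1+\gamma}}{\ell}\,d\tau,\qquad C_1=C_0(2\pi\gamma)^{-\gamma}.
\]
The integral over $[0,T]$ equals $2^{1+\gamma}\ep^\gamma/\gamma$. So we can fix $\ep$, independently of $T$, such that $h\leq2h_0$. Let
\[
\underline k_\al(s,t)=W_\al(\xi)-h(t),\qquad\xi=s/\ell(t).
\]
By \eqref{Wprop} and the choice of $h_0$,
\[
\pa_t\underline k_\al-\LL^{\bB}_\al[\underline\bk]\leq\frac{W_\al'(\xi)}{\ell}\big(|\dot\ell|\,\xi-2\pi\gamma\big)-\dot h .
\]
If $\xi\leq2\pi\gamma/|\dot\ell|$, the first term on the right is nonpositive. Otherwise it is at most $C_0\xi^{-\gamma}|\dot\ell|/\ell\leq\dot h$. Thus $\pa_t\underline\bk\leq\LL^{\bB}[\underline\bk]$ almost everywhere.

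\medskip\noindent
\textbf{Step 3: comparison.} Suppose that a radial solution with mass vector $\bM$ is global, and let $\bkap$ be as in \eqref{radial}. After a shift in time, the solution is smooth up to $t=0$. Choose $S_0$ with $\bkap(S_0,0)\geq\bW(\infty)$. Then choose $T$ so large that $W_\al(S_0/(\ep T))\leq h_0$ for all $\al$. These choices give $\underline\bk(\cdot,0)\leq\bkap(\cdot,0)$ on $[0,\infty)$.

Since $\bn\in C([0,T];L^1)$, there is $S$ with $\bkap(S,t)\geq\bW(\infty)$ for all $t\leq T$. Lemma \ref{lem:comp} yields $\underline\bk\leq\bkap$ on $[0,S]\times[0,T)$. Letting $t\to T$, we find an index $\al$ with
\[
\kappa_\al(s,T)\geq W_\al(\infty)-2h_0>0\qquad\text{for all }s\in(0,S].
\]
This contradicts $n_\al(T)\in L^1$.
\end{proof}

\begin{rmk}
The proof of part (a) only needs $\LL^{\bB^\sharp}[\bU]\leq0$ and $\bU(1)\geq\theta\bM$ in place of the corresponding equalities. For $\bU=\frac{s}{s+\ell}\bM$ we have
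\[
\LL^{\bA}_\al[\bU]=\frac{s\,U_\al'}{s+\ell}\big((\bA\bM)_\al-8\pi\big).
\]
Taking $\ell$ small gives an explicit criterion for any real $\bB$: all solutions are global if $\max_\al(\bB^\sharp\bM)_\al\leq8\pi$. For instance, consider the cyclic pursuit $b_{12}=b_{23}=b_{31}=1$, with all other entries zero, which is not symmetrizable. The same formula shows that $(8\pi,8\pi,8\pi)\in\Sigma(\bB)$. Hence, for equal masses $\mu$, all solutions are global if and only if $\mu\leq8\pi$.
\end{rmk}

\subsection{Two species}
We need the Pohozaev identity for steady states, cf.\ \cite{CSW}. If $\bA$ is symmetric, we sum the equations $\LL^{\bA}_\al[\bU]=0$ and integrate from $0$ to $s$, which gives
\begin{equation}\label{pohozaev}
8\pi|\bU(s)|_1-\langle\bA\bU(s),\bU(s)\rangle=8\pi s\,|\bU'(s)|_1 .
\end{equation}
Since $\bU'$ is integrable, it follows that $\langle\bA\mm,\mm\rangle=8\pi|\mm|_1$ for all $\mm\in\Sigma(\bA)$.

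\begin{proof}[Proof of Corollary \ref{cor:two}]
Part (a) follows from Theorems \ref{thm:global} and \ref{thm:blowup}, using \eqref{condeta} with $(\eta_1,\eta_2)=(b_{21},b_{12})$.

In part (b) the matrix $\bB^\sharp$ is triangular. So every steady state for $\bB^\sharp$ has a nonzero component $U_\al$ that solves the scalar equation with coefficient $b_{\al\al}$. By \eqref{pohozaev}, its mass satisfies $b_{\al\al}m_\al=8\pi$. If $b_{11}M_1\leq8\pi$ and $b_{22}M_2\leq8\pi$, this rules out $\mm<\bM$, and Theorem \ref{thm:nonsym}(a) applies.

Conversely, suppose for instance that $\nu:=\frac12M_1(b_{11}M_1-8\pi)>0$. Take smooth radial data, with $n_{10}$ fixed and compactly supported, and with $|n_{20}|_\infty\leq\ep$. By \eqref{transport}, $\kappa_2\leq k_2\leq\ep(s+vt)$. The drift is bounded on compact subintervals of $[0,T_\star)$, so $V=\pi\int|x|^2n_1\,dx=\int_0^\infty s\kappa_1'\,ds$ stays finite. It satisfies
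\[
\frac{dV}{dt}=4\pi M_1-\int_0^\infty\kappa_1'\,(b_{11}\kappa_1+b_{12}\kappa_2)\,ds\leq-\nu+\ep|b_{12}|\,(V+vM_1t).
\]
If $\ep$ is small and the solution were global, $V$ would be negative at time $2V(0)/\nu$. Hence the solution blows up.
\end{proof}

\begin{rmk}
Theorems \ref{thm:global} and \ref{thm:nonsym} express the same principle. Let $\bB$ be symmetric. If some $\mm\in\Sigma(\bB)$ satisfies $\mm<\bM$, then $\Lambda(\mm)=0$, and a slightly larger multiple of $\mm$ violates \eqref{cond}. If there is no such $\mm$, then Lemma \ref{lem:barrier} and \eqref{pohozaev} give $\Lambda(\widetilde\bM)>0$ for all $0<\widetilde\bM<\bM$, and \eqref{cond} holds. So for every symmetrizable or cross-attractive matrix, \emph{all solutions with mass vector $\bM$ are global exactly when no radial steady state has mass $\mm<\bM$.}

Two questions are not settled here. Both concern non-symmetrizable systems of three or more species. We do not know whether the principle holds when some off-diagonal entries are negative; in that case Theorem \ref{thm:nonsym}(a) is only a sufficient condition. We also do not know whether Theorem \ref{thm:nonsym}(b) extends to all non-radial data.
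\end{rmk}

\end{document}
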